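\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\bq}{\mathbf q}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact two-component and $N$-component breather solutions of the modified BBM equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bound state of two breathers of the modified Benjamin-Bona-Mahony equation $u_t+Cu_z+\beta u_{zzt}+au^2u_z=0$ was derived formally in arXiv:2005.10569. For $\beta<0$ and $aC>0$ we construct exact finite-energy solutions composed of any number $N\ge2$ of small breathers. They exist for all time and carry no radiation as $t\to+\infty$. The distances between the components grow logarithmically, by an explicit law. For $N=2$ the components oscillate with sum and difference frequencies and wavenumbers, and the splitting decreases as $1/t$. We also prove that no solution follows the formal pulse, whose splitting is constant, over one nonlinear time.
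\end{abstract}

\maketitle

\section{Introduction}

Waves made of several breathers are known in two quite different senses. For integrable equations they are exact solutions. Examples are the multi-breathers of the modified Korteweg-de Vries (KdV) equation and their degenerate limits \cite{ZZSZ,CS}, which correspond to the multiple-pole solutions of the nonlinear Schr\"odinger equation (NSE) \cite{ZS}. For other equations they are usually found from envelope equations. Error estimates for this approximation cover times of order $\ve^{-2}$, where $\ve$ is the amplitude \cite{KSM,ST}, and the exact modulating pulses of Ref.~\cite{GS} are allowed small tails which do not decay.

For the modified Benjamin-Bona-Mahony (BBM) equation, Adamashvili \cite{A1,A2} obtained by a formal reduction to coupled NSEs a bound state of two breathers with frequencies $\om\pm\Omega$ and wavenumbers $k\pm Q$. Kwak and Mu\~noz \cite{KM} proved that small solutions decay outside the cone of linear group velocities, and left open the behaviour inside it.

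For non-integrable equations, solitons whose mutual distances grow logarithmically were constructed by Martel and Rapha\"el \cite{MR} and by Nguyen \cite{Ng}, whose two-soliton theorems are the closest to our result. Later work treats two solitons of coupled NSEs \cite{MN}, clusters of kinks \cite{JL} and three solitons of the critical generalized KdV equation \cite{LY}. In all these cases each component is a critical point of a conserved functional, and this functional controls the error. No such functional is known for breathers of the modified BBM equation. Multi-breathers were constructed by Ferriere \cite{Fe} for the logarithmic NSE, where the components are explicit Gaussians with different velocities.

In this work we construct exact solutions made of $N$ strongly interacting breathers for the equation
\begin{equation}\label{bbm}
u_t+Cu_z+\beta u_{zzt}+au^2u_z=0,\qquad \beta<0,\quad aC>0 .
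\end{equation}
We do not know of an earlier result of this kind for a non-integrable equation. The missing functional is replaced by a quadratic form which compares a perturbation with itself half a period later. The main result is Theorem 1 in Sec.~IV. Theorem 2 in the Appendix shows that the formula of Ref.~\cite{A2} cannot be justified as it stands.

\section{The equation for the envelope of one component}

We measure $z$, $t$ and $u$ in the units ${\rm sgn}(C)\sqrt{-\beta}$, $\sqrt{-\beta}/|C|$ and $\sqrt{3C/a}$, and call the new space variable $x$. Then Eq.~(\ref{bbm}) becomes
\begin{equation}\label{eq}
u_t=J(u+u^3),\qquad J=-\pa_x(1-\pa_x^2)^{-1}.
\end{equation}
The operator $J$ is the convolution with $\frac12{\rm sgn}(x)e^{-|x|}$. Its symbol is $-i\varpi(\xi)$, where $\varpi(\xi)=\xi/(1+\xi^2)$. It is skew-adjoint and injective on $L^2(\mathbb R)$ and maps $L^2$ to $H^1$. Thus Eq.~(\ref{eq}) is an ordinary differential equation in $H^1(\mathbb R)$. It conserves the $H^1$ norm, so its solutions are global. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\mathbb R)$.

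The linear frequencies fill the band $|\varpi|\le1/2$. We take a frequency slightly above it,
$$
\om=\frac1{2k},\qquad k=\sqrt{1-\ve^2},\qquad T=\frac\pi\om ,
$$
so that no odd harmonic is resonant. The same mechanism produces small breathers in lattices \cite{Ja}.

Let $X=(x,\theta)\in\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, $\nabla=(\pa_1,\pa_2)=(\pa_x,\pa_\theta)$ and $\langle f,f'\rangle=\frac1{2\pi}\iint ff'\,dx\,d\theta$. The words even and odd refer to $X\to-X$. Let $\cX^m$ be the Sobolev space $H^m$ of real functions $f=\sum_{n\ \rm odd}f_n(x)e^{-in\theta}$. The space $\cX=\cX^2$ is closed under triple products, and restriction to a line $\theta={\rm const}$ maps it boundedly to $H^1(\mathbb R)$.

Put $\cA_0=\om\pa_\theta-J$ and $\cK=\cA_0^{-1}J$. On $e^{i(\xi x-n\theta)}$ the operators $\cA_0^{-1}$ and $\cK$ have the symbols
\begin{equation}\label{symb}
\frac{2ik(1+\xi^2)}{n(1+\xi^2)-2k\xi},\qquad\frac{2k\xi}{n(1+\xi^2)-2k\xi}.
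\end{equation}
For $n=1$ the denominator is $(\xi-k)^2+\ve^2$. For $|n|\ge3$ both symbols are bounded in the strip $|\im\xi|\le1/2$, uniformly in $n$ and $\ve$. Hence $\cA_0^{-1}$ is bounded on $\cX^m$ and $\cK$ maps $\cX^m$ to $\cX^{m+1}$. The same holds with exponential weights of any rate less than $\ve$.

The function $B(x,\om t)$ solves Eq.~(\ref{eq}) if $B=\cK(B^3)$. We use the notation
$$
y=\ve x,\qquad\psi=\theta-kx,\qquad\zeta=(k+i\ve,-1),\qquad\be=\frac2\ve(1,k).
$$
Note that $i\zeta\cdot\be=-2$, and that $\be\cdot\nabla=2\pa_y$ in the variables $(y,\psi)$. Let $\mathcal Y^m$ consist of the functions $F(y,\psi)$ with $\cosh(3y/4)F\in\cX^m$.

\medskip
\noindent{\bf Lemma 1.} {\it For small $\ve>0$ the equation $B=\cK(B^3)$ has a smooth even solution $B=\ve A(y,\psi)$ with
\begin{equation}\label{A0}
A\to A^0=\frac2{\sqrt3}\sech y\,\cos\psi\quad\text{in }\mathcal Y^3\text{ as }\ve\to0 .
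\end{equation}
The function $B$ and all its derivatives are $O(e^{-\ve|x|})$. The kernel in $\cX$ of $\cA=\cA_0-3JB^2$ is spanned by $\pa_1B$ and $\pa_2B$. The even function $\Phi(r)=\langle B^3,B(\cdot+r)\rangle$ satisfies
\begin{equation}\label{Phi}
\nabla\Phi(r)=\re\big(i\zeta\,g\,e^{i\zeta\cdot r}\big)+O(e^{-2\ve r_1}),\qquad r=(r_1,r_2),
\end{equation}
with a constant $g=\frac83\ve^3(1+o(1))$.}

\smallskip
\noindent{\it Proof.} The equation for the envelope is $A=\ve^2\cK(A^3)$, where now $\xi=nk+\ve\eta$ and $\eta$ is dual to $y$. After multiplication by $\ve^2$ the symbols (\ref{symb}) converge uniformly for $|\im\eta|\le3/4$. Therefore $\ve^2\cA_0^{-1}$ and $\ve^2\cK$ converge in operator norm on $\mathcal Y^m$. The limits vanish on the harmonics $|n|\ge3$. On $n=1$ they equal $4i(1-\pa_y^2)^{-1}$ and $2(1-\pa_y^2)^{-1}$.

The limit equation is $A_1-A_1''=6|A_1|^2A_1$, and $A^0$ solves it. The linearization at $A^0$ is the identity minus a compact operator. An element $F$ of its kernel has only the harmonics $\pm1$, and $L_+\re F_1=L_-\im F_1=0$, where
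$$
L_+=1-\pa_y^2-6\sech^2y,\qquad L_-=1-\pa_y^2-2\sech^2y .
$$
So this kernel is spanned by the odd functions $A^0_y$ and $A^0_\psi$. Since $\cK$ preserves parity, the implicit function theorem in the even part of $\mathcal Y^3$ gives $A$. Iterating $B=\cK(B^3)$ shows that all derivatives of $B$ are $O(e^{-3\ve|x|/4})$.

If $\cA f=0$, then $f=3\cK(B^2f)$ belongs to $\mathcal Y^3$. The dimension of the kernel of a Fredholm operator does not increase under a small perturbation, so it is at most two. The kernel contains $\pa_1B$ and $\pa_2B$, which are independent by Eq.~(\ref{A0}).

In the Fourier integral for $\cK(B^3)$ we move the contour to $\im\xi=2\ve$. Only the poles $\xi=\pm k+i\ve$ of the harmonics $n=\pm1$ are crossed. This gives, for all $X$ and with all derivatives,
$$
B(X)=\re(be^{i\zeta\cdot X})+O(e^{-2\ve x}),\qquad b=\frac{2k(k+i\ve)}\ve\,b_0,\qquad b_0=\langle B^3,e^{-i\zeta\cdot X}\rangle=\langle B^3,e^{i\zeta\cdot X}\rangle .
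$$
The decay of $B$ follows, and so does Eq.~(\ref{Phi}) with $g=bb_0$. Finally $\ve^{-2}b_0\to3^{-1/2}\int e^y\sech^3y\,dy=2/\sqrt3$. \hfill$\square$

\medskip
Let $\Xi=(\om\pa_\theta)^{-1}(B+B^3)$ and $\Gamma=\nabla\Xi$. Both components $\Gamma^{(\alpha)}$ of $\Gamma$ are even, and
\begin{equation}\label{Gam}
J\Gamma=\nabla B,\qquad\om\pa_\theta\Gamma=(1+3B^2)\nabla B,\qquad\om\frac d{d\theta}(\Gamma,f)=(\Gamma,\cA f).
\end{equation}
The operator $\cK B^2$ is compact on $\cX$. By Lemma 1 and the Fredholm alternative, $\cA f=h$ is solvable exactly when $\langle\Gamma,h\rangle=0$. This holds for the odd functions $\pa_\alpha B$. As $\cA$ reverses parity, there is a pair $Z=(Z^{(1)},Z^{(2)})$ of even functions with
$$
\cA Z=\nabla B .
$$
From $Z=\cK(3B^2Z+\Gamma)$ we see that $Z$ is smooth, and that it decays with all derivatives at every exponential rate less than $\ve$. The last identity of Eq.~(\ref{Gam}) shows that, for each $\theta$,
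\begin{equation}\label{S}
(\Gamma^{(\alpha)},\pa_{\alpha'}B)=0,\qquad(\Gamma^{(\alpha)},Z^{(\alpha')})=S_{\alpha\alpha'} ,
\end{equation}
where $S$ is a constant $2\times2$ matrix. It plays the role of the mass of the breather.

We now introduce the quadratic form. Let $V(x,t)$ be real, bounded, and continuous in $t$ with values in $L^\infty$. Let $\cU(t,s)$ be the propagator in $L^2$ of
\begin{equation}\label{lin}
w_t=Lw,\qquad L=J(1+V),
\end{equation}
and put
$$
G(t)=\int_t^{t+T}(1+V(s))\,\cU(s,t)\,ds,\qquad\text{so that}\quad JG(t)=\cU(t+T,t)-1 .
$$
For a solution of Eq.~(\ref{lin}), write $w=w(t)$ and $w_T=w(t+T)$. Then $\frac d{dt}(Gw)=(1+V(t+T))w_T-(1+V(t))w$ and $(Gw,w_t)=-(w_T-w,(1+V(t))w)$. Hence
\begin{equation}\label{cons}
\frac d{dt}(Gw,w)=\big((V(t+T)-V(t))\,w_T,\,w\big).
\end{equation}
For periodic $V$ this is the classical quadratic invariant of a symplectic period map, familiar from Krein's theory \cite{YS}. We shall use it when $V$ is only nearly periodic. The next lemma is proved in the Appendix.

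\medskip
\noindent{\bf Lemma 2.} {\it Let $\ve$ be small and $V=3B^2(x,\om t)$. Then $\pa_1B$ and $\pa_2B$ are linearly independent on each line $\theta={\rm const}$. There are $c_1,c_2>0$ such that, for all $t$ and all $w\in L^2$,
$$
(G(t)w,w)\ge c_1\|w\|^2-c_2\big(|(\nabla B,w)|^2+|(\Gamma,w)|^2\big)\big|_{\theta=\om t}.
$$}

It follows that $S$ is invertible. Indeed, let $Sv=0$. Add to $v\cdot Z$ a combination of the $\pa_\alpha B$ so that the sum $f$ is orthogonal to $\nabla B$ at $\theta=0$. Then $w(t)=(f-t\,v\cdot\nabla B)|_{\theta=\om t}$ solves Eq.~(\ref{lin}). By Eq.~(\ref{S}), $w_0=w(0)$ is also orthogonal to $\Gamma$. With all functions taken at $\theta=0$ we have $w(T)=-w_0+TJ(v\cdot\Gamma)$, that is,
$$
2w_0=J(T\,v\cdot\Gamma-Gw_0).
$$
Since $J$ is skew-adjoint, $(Gw_0,w_0)=T(v\cdot\Gamma,w_0)=0$. Lemma 2 gives $w_0=0$. Then $w(T)=0$, so $v\cdot\nabla B=0$ at $\theta=0$, and $v=0$.

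We also need the vector $S\be$ for small $\ve$. The even function $\tilde Z=\ve\,\be\cdot Z$ solves $(1-3\ve^2\cK A^2)\tilde Z=2\ve^2\cA_0^{-1}A_y$. We pass to the limit in $\mathcal Y^2$ and use $L_-(y\sech y)=-2(\sech y)'$. The result is
\begin{equation}\label{Zlim}
\tilde Z\to-\frac8{\sqrt3}\,y\sech y\,\sin\psi,\qquad\ve^{-1}\Xi\to\frac4{\sqrt3}\sech y\,\sin\psi .
\end{equation}
Consequently $\ve\,\be\cdot S\be\to32/3$ and $\ve(S\be)_2\to0$.

For complex $c$, the vector $\re(i\zeta c)$ has second component $\im c$, and its product with $\be$ is $-2\re c$. So there is a unique complex number $g_*$ with $\re(i\zeta g_*)=-\frac12S\be$, and $g_*=\frac8{3\ve}(1+o(1))$. We define the real constants $\rho$ and $\gamma$ by
\begin{equation}\label{rho}
\rho e^{i\gamma}=g/g_*,\qquad\rho=\ve^4(1+o(1)),\qquad\gamma=o(1).
\end{equation}

\section{The equations for the positions and phases of the components}

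From now on we fix a small $\ve$, an integer $N\ge2$ and a number $\sigma\in(0,1)$. Constants may depend on them, and $t$ is large. Put $\nu_j=j-\frac{N+1}2$ and define $p_j^0=(x_j,\theta_j)$, $j=1,\dots,N$, by
\begin{equation}\label{path}
x_{j+1}-x_j=\frac1\ve\ln\frac{\rho\,t^2}{j(N-j)},\qquad\sum_jx_j=0,\qquad\theta_j=kx_j+\nu_j\gamma .
\end{equation}
Thus $p_j^0=\nu_j\be\,\tau+{\rm const}$, where $\tau=\ln t$. In this section a prime denotes $d/d\tau$. We let $p_j=p_j^0+q_j$ and $\bq=(q,q')$, with $|\bq|\le1$. Then $\dot p_j=(\nu_j\be+q_j')/t$.

Let $B_j$, $Z_j$, $\Gamma_j$ be the functions $B$, $Z$, $\Gamma$ evaluated at $X-p_j$. We look for a solution $U(x,\om t,t)$ of Eq.~(\ref{eq}) in the form
\begin{equation}\label{ans}
U=P+t^{-2}W,\qquad P=\sum_jP_j,\qquad P_j=B_j+Y_j,\qquad Y_j=\dot p_j\cdot Z_j .
\end{equation}
The residual is $\mathcal R(U)=U_t+\cA_0U-J(U^3)$. Because $\cA Z=\nabla B$, the terms linear in $\dot p_j$ cancel, and
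\begin{equation}\label{RP}
\mathcal R(P_j)=\ddot p_j\cdot Z_j-D_j,\qquad D_j=\dot p_j\cdot\nabla Y_j+J(3B_jY_j^2+Y_j^3).
\end{equation}
The function $D_j$ is $O(t^{-2})$ and is odd about $p_j$.

Let $s<1$ be arbitrary and $l\ne j$. By Eq.~(\ref{path}) and the decay of the profiles, we have uniformly in $X$
\begin{equation}\label{over}
B_jB_l=O(t^{-2|j-l|}),\qquad B_jY_l,\ Y_jY_l=O(t^{-2-s}).
\end{equation}
The same bounds hold when the factors are differentiated. Hence, in $\cX$,
\begin{equation}\label{E}
\mathcal E:=\sum_jD_j+J\Big(P^3-\sum_jP_j^3\Big)=\sum_jD_j+3\sum_{j\ne l}J(B_j^2B_l)+O(t^{-2-s}).
\end{equation}
Moreover $P$ and $t^2\mathcal E$ are bounded in $\cX$, together with all their derivatives with respect to $(\tau,\bq)$.

Put $\ell_j(W)=\langle\nabla B_j,W\rangle\in\mathbb R^2$. For a given function $h(\tau)$ with values in $\cX$ we consider the system
\begin{gather}
\cA_0W+\sum_j\ell_j(W)\cdot Z_j-J\big(3P^2W+3t^{-2}PW^2+t^{-4}W^3\big)=t^2\mathcal E-h,\label{W}\\
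t^2\ddot p_j=q_j''-q_j'-\nu_j\be=\ell_j(W).\label{p}
\end{gather}
For each of its solutions,
\begin{equation}\label{res}
t^2\mathcal R(U)=e^{-\tau}(W'-2W)-h .
\end{equation}

We first solve Eq.~(\ref{W}). After applying $\cA_0^{-1}$, its linear part is $1-\sum_j\cT_j+O(1/t)$, where
$$
\cT_jW=3\cK(B_j^2W)-\ell_j(W)\cdot\cA_0^{-1}Z_j .
$$
The $\cT_j$ are translates of one compact operator $\cT$. If $W=\cT W$, then $\cA W+\ell(W)\cdot Z=0$. Pairing with $\Gamma$ gives $S\ell(W)=0$. So $W$ lies in the kernel of $\cA$ and is orthogonal to it, and therefore $W=0$. Thus $1-\cT$ is invertible.

Translations tend weakly to zero and $\cT$ is compact, so $\cT_j\cT_l\to0$ in norm for $j\ne l$ as $t\to\infty$. Hence $1-\sum_j\cT_j=\prod_j(1-\cT_j)+o(1)$ has a uniformly bounded inverse. For large $\tau$, $|\bq|\le1$ and $\|h\|_\cX\le1$, the contraction principle now gives a solution
$$
W=\Psi(\tau,\bq,h)\in\cX,\qquad\pa_\theta W\in\cX .
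$$
The map $\Psi$ is bounded. Differentiating the equation shows that each of its derivatives is bounded as well.

Next we pair Eq.~(\ref{W}) with $\Gamma_j$. By Eq.~(\ref{Gam}),
$$
\langle\Gamma_j,\cA_0W-3J(P^2W)\rangle=3\langle\nabla B_j,(P^2-B_j^2)W\rangle=O(1/t).
$$
The terms with $Z_l$ and $t^2D_l$, $l\ne j$, and the terms nonlinear in $W$ are also $O(1/t)$. The term with $D_j$ vanishes by parity. In the double sum of Eq.~(\ref{E}), the terms whose squared factor is not $B_j^2$ contribute $O(t^{-4}\ln t)$. The remaining ones give
$$
3\langle\Gamma_j,J(B_j^2B_l)\rangle=\langle B_j^3,\nabla B_l\rangle=\nabla\Phi(p_j-p_l).
$$
Using Eqs.~(\ref{Phi}), (\ref{rho}), (\ref{path}) and the evenness of $\Phi$, we bring Eq.~(\ref{p}) to the form
\begin{equation}\label{toda}
S(q_j''-q_j'-\nu_j\be)=F_{j-1}-F_j+O(e^{-s\tau}+\|h\|_\cX),\qquad
F_j=j(N-j)\re\big(i\zeta g_*e^{i\zeta\cdot(q_{j+1}-q_j)}\big),
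\end{equation}
with $F_0=F_N=0$ and any $s<1$. This is an analogue of the complex Toda chain for trains of NSE solitons \cite{GKUE}.

At $q=0$ we have $F_j=-\frac12j(N-j)S\be$, so that $F_{j-1}-F_j=-\nu_jS\be$. Thus $q=0$ solves the principal part of Eq.~(\ref{toda}). The system can therefore be written as
\begin{equation}\label{ode}
\bq'=\mathcal F(\tau,\bq,h)=M\bq+O(|\bq|^2+e^{-s\tau}+\|h\|_\cX),
\end{equation}
where $M$ is a constant matrix. All derivatives of $\mathcal F$ are bounded. By interpolation, $\pa_\bq\mathcal F\to M$ when $\tau\to\infty$ and $\bq,h\to0$.

\medskip
\noindent{\bf Lemma 3.} {\it For every integer $m\ge0$ there is, for $t\ge t_m$, a function $U$ of the form (\ref{ans}) such that
$$
\bq=O(t^{-\sigma}),\qquad\|\mathcal R(U)\|_\cX=O(t^{-m\sigma-3}).
$$
The quantities $|\bq|$, $t^2|\ddot p_j|$ and $\|W\|_\cX$ have bounds independent of $m$.}

\smallskip
\noindent{\it Proof.} We use the following fact. Let $h(\tau)\to0$, and let $\tilde\bq(\tau)\to0$ solve Eq.~(\ref{ode}) with an error $O(e^{-s_1\tau})$. Then for $0<s_2<s_1$ there is, for large $\tau$, an exact solution $\bq=\tilde\bq+O(e^{-s_2\tau})$.

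To see this, increase $s_2$ slightly so that $M+s_2$ has no eigenvalue on the imaginary axis. Then $d/d\tau-M$ has a right inverse on $e^{-s_2\tau}L^\infty(\tau_0,\infty)$, with a bound independent of $\tau_0$. The other terms in the equation for $\bq-\tilde\bq$ have a Lipschitz constant which tends to zero as $\tau_0\to\infty$. So the contraction principle applies.

Take $h_0=0$. The fact, with $\tilde\bq=0$, gives a solution $\bq_0=O(e^{-\sigma\tau})$. Given $h_m$ and a corresponding solution $\bq_m$, put
$$
W_m=\Psi(\tau,\bq_m,h_m),\qquad h_{m+1}=e^{-\tau}(W_m'-2W_m).
$$
At each step the equations show that all $\tau$-derivatives of $h_m$, $\bq_m$ and $W_m$ are bounded. We claim that the $\bq_m$ can be chosen so that
$$
h_{m+1}-h_m=O(e^{-(m\sigma+1)\tau}).
$$
This is clear for $m=0$. If it holds for $m$, then $\bq_m$ solves Eq.~(\ref{ode}) with $h=h_{m+1}$ up to an error of this size. Choose $s_2$ strictly between $(m+1)\sigma$ and $m\sigma+1$. We obtain $\bq_{m+1}=\bq_m+O(e^{-s_2\tau})$, and then $W_{m+1}-W_m=O(e^{-s_2\tau})$. Interpolation with the bounded higher derivatives gives $W_{m+1}'-W_m'=O(e^{-(m+1)\sigma\tau})$. This proves the claim for $m+1$.

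The estimate of the residual follows from Eq.~(\ref{res}). The uniform bounds follow from $|\bq|\le1$, the boundedness of $\Psi$ and Eq.~(\ref{p}). \hfill$\square$

\section{Exact $N$-component breather}

Let $u_m(x,t)=U(x,\om t,t)$, with $U$ from Lemma 3. We correct $u_m$ to an exact solution by integrating from $t=+\infty$, following the scheme of Ref.~\cite{BW}. This requires a growth bound for the linearized equation whose exponent does not depend on the order $m$.

\medskip
\noindent{\bf Lemma 4.} {\it Let $V=3u_m^2$ in Eq.~(\ref{lin}). There is $\kappa\ge1$, independent of $m$, such that for large $t$ and all $s\ge t$
$$
\|\cU(t,s)\|_{L^2\to L^2}=O(s^\kappa),\qquad\|\cU(t,s)\|_{H^1\to H^1}=O(s^{\kappa+1}).
$$}

\noindent{\it Proof.} Only the uniform bounds of Lemma 3 are used, so no constant depends on $m$. For $\mu=(j,\alpha)$ let $E_\mu=\pa_\alpha P_j$ and $\Gamma_\mu=\Gamma_j^{(\alpha)}$, both taken at $\theta=\om t$.

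Differentiate Eq.~(\ref{RP}) with respect to $X$. By Eq.~(\ref{over}), $(u_m^2-P_j^2)E_\mu=O(t^{-2})$ in $L^2$. Hence
\begin{equation}\label{Emu}
\|\dot E_\mu-LE_\mu\|=O(t^{-2}).
\end{equation}
Next, $\dot p_j=O(1/t)$, and the profiles change sign under $\theta\to\theta+\pi$. Together with Eqs.~(\ref{Gam}) and (\ref{S}), this shows that the quantities
\begin{equation}\label{list}
\|V(t+T)-V(t)\|_\infty,\quad\|\Gamma_\mu(t+T)+\Gamma_\mu(t)\|,\quad\|E_\mu-J\Gamma_\mu\|,\quad\|\dot\Gamma_\mu-(1+V)E_\mu\|,\quad(\Gamma_\mu,E_{\mu'})
\end{equation}
are all $O(1/t)$. In particular $\dot\Gamma_\mu+L^*\Gamma_\mu=O(1/t)$.

From Eqs.~(\ref{Emu}) and (\ref{list}) we obtain, for any $w\in L^2$,
\begin{gather*}
GE_\mu=\Gamma_\mu(t+T)-\Gamma_\mu(t)+O(1/t)=-2\Gamma_\mu+O(1/t),\\
(Gw,E_\mu)=-\big(\cU(t+T,t)w-w,\Gamma_\mu(t)\big)+O(\|w\|/t)=2(w,\Gamma_\mu)+O(\|w\|/t).
\end{gather*}
Therefore
\begin{equation}\label{null}
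\|(G+G^*)E_\mu\|=O(1/t).
\end{equation}

Now we localize. Take functions $\chi_j(x)$ with $\sum_j\chi_j^2=1$ and $\pa_x\chi_j=O(1/\ln t)$, such that $\chi_j=1$ for $|x-x_j|\le(\ln t)/(2\ve)$. The commutators $[\chi_j,J]$ tend to zero in norm. Freeze $p_j$ at time $t$. Then $\chi_j(V-3B_j^2)$ tends uniformly to zero on the time interval $[t,t+T]$. By Duhamel's formula $\chi_jG-G_j\chi_j\to0$ in norm, where $G_j$ corresponds to the single breather $B_j$. We apply Lemma 2 to each $\chi_jv$ and sum. With new constants $c_1,c_2>0$ this gives
\begin{equation}\label{coer}
(Gv,v)+c_2\sum_\mu(\Gamma_\mu,v)^2\ge c_1\|v\|^2\qquad\text{if }(v,E_\mu)=0\text{ for all }\mu .
\end{equation}

The Gram matrix of the $E_\mu$ has a bounded inverse. We write a solution of Eq.~(\ref{lin}) as $w=\sum_\mu\lambda_\mu E_\mu+v$ with $(v,E_\mu)=0$. By Eq.~(\ref{Emu}),
$$
f:=\dot v-Lv=-\sum_\mu\dot\lambda_\mu E_\mu+O(|\lambda|/t^2).
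$$
Put $d=\|v\|+|\lambda|/t$. Differentiating the orthogonality conditions gives $\dot\lambda=O(d)$. By Eqs.~(\ref{list}) and (\ref{null}), both $(G+G^*)f$ and $(\Gamma_\mu,f)$ are $O(d/t)$. Hence $\frac d{dt}(\Gamma_\mu,v)=O(d/t)$, and by Eq.~(\ref{cons})
$$
\frac d{dt}(Gv,v)=\big((V(t+T)-V(t))\,\cU(t+T,t)v,v\big)+\big((G+G^*)f,v\big)=O(d^2/t).
$$
By Eq.~(\ref{coer}) the quantity
$$
\mathcal N=(Gv,v)+c_2\sum_\mu(\Gamma_\mu,v)^2+|\lambda|^2/t^2
$$
is comparable with $d^2$. We have shown that $|\dot{\mathcal N}|\le2\kappa\mathcal N/t$ for some $\kappa\ge1$. Thus $\|w(t)\|\le{\rm const}\cdot t\,(s/t)^\kappa\|w(s)\|$, which gives the first bound. The second follows by integrating Eq.~(\ref{lin}), since $L$ maps $L^2$ boundedly to $H^1$. \hfill$\square$

\medskip
\noindent{\bf Theorem 1.} {\it There is $\ve_0>0$ with the following property. For all $0<\ve<\ve_0$, $N\ge2$ and $0<\sigma<1$, Eq.~(\ref{eq}) has a solution $u\in C^1(\mathbb R;H^1(\mathbb R))$ such that
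\begin{equation}\label{main}
\Big\|u(\cdot,t)-\sum_{j=1}^NB\big(\cdot-x_j(t),\,\om t-\theta_j(t)\big)\Big\|_{H^1}=O(t^{-\sigma}),\qquad t\to+\infty .
\end{equation}
Here $B$ is the breather of Lemma 1, and $x_j$, $\theta_j$ are given by Eqs.~(\ref{path}) and (\ref{rho}).}

\smallskip
\noindent{\it Proof.} The smallness of $\ve$ was needed only in Sec.~II, so $\ve_0$ does not depend on $N$ or $\sigma$. Choose $m$ with $m\sigma\ge2\kappa+3$, and let $R=\mathcal R(U)|_{\theta=\om t}$. The function $u=u_m+r$ solves Eq.~(\ref{eq}) if
$$
r(t)=-\int_t^\infty\cU(t,s)\big[J(3u_mr^2+r^3)-R\big](s)\,ds .
$$
Consider the ball of continuous functions with $\|r(t)\|_{H^1}\le t^{-\kappa-3}$ for $t\ge t_0$. By Lemmas 3 and 4 the right-hand side is $O(t^{-\kappa-4})$ on this ball, and its Lipschitz constant in the weighted norm is $O(1/t_0)$. For large $t_0$ there is a fixed point. The solution $u$ extends to all $t$ by conservation of the $H^1$ norm. By construction,
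\begin{equation}\label{fine}
u=\sum_j(B_j+\dot p_j\cdot Z_j)\big|_{\theta=\om t}+O(t^{-2})\quad\text{in }H^1 .
\end{equation}
Since $p_j-p_j^0=O(t^{-\sigma})$ and $\dot p_j=O(1/t)$, Eq.~(\ref{main}) follows. \hfill$\square$

\medskip
For $N=2$, Eqs.~(\ref{A0}), (\ref{rho}) and (\ref{main}) give the shape of the two-component breather:
\begin{equation}\label{two}
u=\frac{2\ve}{\sqrt3}\Big\{\sech\big[\ve x+\ln(\ve^2t)\big]+\sech\big[\ve x-\ln(\ve^2t)\big]\Big\}\cos(kx-\om t)+o(\ve)+O(t^{-\sigma}).
\end{equation}
The term $o(\ve)$ is uniform in $x$ and $t$. The last term refers to $t\to+\infty$ at fixed $\ve$.

\section{Conclusion}

The modified BBM equation (\ref{bbm}) has exact solutions of finite energy composed of any number of small breathers. Their positions and phases are determined by Eqs.~(\ref{path}) and (\ref{rho}). Neighbouring components are almost in phase and attract each other, and all their velocities tend to zero. These solutions lie inside the cone left open in Ref.~\cite{KM}.

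For $N=2$ the frequencies measured at the two moving centres are $\om-\dot\theta_j=\om\pm\Omega$, with $\Omega=k/(\ve t)$. By Eq.~(\ref{Zlim}), the terms $\dot p_j\cdot Z_j$ in Eq.~(\ref{fine}) shift the wavenumbers to $k\pm Q$, with $Q=2/(\ve t)$ to leading order. The left component oscillates with the sums and the right component with the differences.

The result differs from that of Ref.~\cite{A2} in three ways. First, it concerns exact solutions of Eq.~(\ref{bbm}), and the error in Eq.~(\ref{main}) tends to zero with time at fixed amplitude. Second, the number of components is arbitrary. Third, the components separate slowly and their splitting decreases. Some change of form is necessary, because Theorem 2 excludes two carriers with a constant, well resolved splitting under one sech envelope.

We have not determined the behaviour of these solutions as $t\to-\infty$, or their stability. The existence of exact solutions whose components have different limiting frequencies also remains open.

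\section{Appendix}

\subsection{Proof of Lemma 2}

We use the following result of Weinstein \cite{We}. The operator $L_-$ is nonnegative, with kernel spanned by $\sech y$. The form $(L_+f,f)$ is nonnegative for $f\in H^1$ orthogonal to $\sech y$, and vanishes there only on multiples of $(\sech y)'$.

The span of $\pa_1B$, $\pa_2B$ and $\Gamma^{(2)}$ is also spanned by
\begin{equation}\label{three}
A_y,\qquad A_\psi,\qquad A+\ve^2A^3 .
\end{equation}
By Eq.~(\ref{A0}), the Gram matrix of these functions in $L^2(dy)$ on a line $\theta={\rm const}$ tends to a positive diagonal matrix, uniformly in $\theta$. This proves the independence. Since $G$ is bounded, it now suffices to prove $(Gw,w)\ge c\,\ve^2\|w\|^2$, with some $c>0$, for all $w$ orthogonal to the functions (\ref{three}).

Duhamel's formula for $JG=\cU(t+T,t)-1$ and the injectivity of $J$ give
$$
G=\int_0^Te^{sJ}ds+\int_0^Te^{(T-s)J}V(t+s)\,\cU(t+s,t)\,ds .
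$$
As $V=O(\ve^2)$, we obtain, with the unitary Fourier transform,
\begin{equation}\label{Gexp}
(Gw,w)=\int\frac{\sin T\varpi}{\varpi}|\hat w|^2d\xi+\int_0^T\big(V(t+s)e^{sJ}w,\,e^{(s-T)J}w\big)ds+O(\ve^4\|w\|^2).
\end{equation}
We have $\sin\vartheta\ge\vartheta(1-\vartheta/\pi)$ on $[0,\pi]$. Hence, for $\xi=k+\ve\eta\ge0$,
\begin{equation}\label{low}
\frac{\sin T\varpi}{\varpi}\ge T\Big(1-\frac\varpi\om\Big)=T\ve^2\,\frac{1+\eta^2}{1+(k+\ve\eta)^2}.
\end{equation}
Write $w=2\sqrt\ve\,\re(f(y)e^{-i\psi})$, where $\psi=\om t-kx$ and $\hat f$ is supported in $k+\ve\eta\ge0$. Then $\|w\|^2=2\|f\|^2$.

Suppose the assertion fails. Then there is a sequence $\ve\to0$, with corresponding times $t$ and admissible $w$, such that $\|f\|=1$ and $\limsup\ve^{-2}(Gw,w)\le0$. By Eqs.~(\ref{Gexp}) and (\ref{low}), the integrals $\int\min(1+\eta^2,\ve^{-2})|\hat f|^2d\eta$ are bounded. So no part of the norm of $\hat f$ escapes to infinity. A subsequence converges, weakly in $L^2$ and strongly in $L^2_{\rm loc}$, to some $f_*=f_1+if_2\in H^1$. After division by $\ve^2$, the first term of Eq.~(\ref{Gexp}) has lower limit at least $2\pi(1+\|\pa_yf_*\|^2)$.

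Uniformly for $|s|\le T$ we have $e^{sJ}w=2\sqrt\ve\,\re(fe^{-i(\psi+\om s)})+o(1)$ in $L^2$. Also $\om T=\pi$, and $\ve^{-2}V(t+s)=4\sech^2y\cos^2(\psi+\om s)+o(1)$. Integrating in $s$, we find that the second term of Eq.~(\ref{Gexp}), divided by $\ve^2$, tends to $-2\pi\int\sech^2y\,(6f_1^2+2f_2^2)\,dy$. Therefore
$$
0\ge(1-\|f_*\|^2)+(L_+f_1,f_1)+(L_-f_2,f_2).
$$
By the Riemann-Lebesgue lemma, orthogonality to the functions (\ref{three}) becomes $f_1\perp(\sech y)'$, $f_2\perp\sech y$ and $f_1\perp\sech y$. So all three terms are nonnegative and must vanish. The first gives $\|f_*\|=1$ and the other two give $f_*=0$, a contradiction. \hfill$\square$

\subsection{The pulse with constant splitting}

In our units the pulse (17) of Ref.~\cite{A2} has the form
$$
u_{\rm f}=\ve\sech[\ve(x-V_0t)]\,\big(K_+\cos\phi_++K_-\cos\phi_-\big),\qquad\phi_\pm=\xi_\pm x-\om_\pm t .
$$
Here $\xi_\pm$ and $\om_\pm$ are the full wavenumbers and frequencies. That paper assumes $\ve\ll\xi_+-\xi_-\ll\xi_\pm$.

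\medskip
\noindent{\bf Theorem 2.} {\it Fix real $K_\pm\ne0$. Let $V_0$, $\om_\pm$ and $\xi_\pm$ depend on $\ve$, and suppose that along a sequence $\ve\to0$
$$
(\xi_+-\xi_-)/\ve\to\infty,\qquad\xi_\pm\to\xi_\pm^0,\qquad0<\xi_-^0\le\xi_+^0<3\xi_-^0 .
$$
Then there are no solutions $u$ of Eq.~(\ref{eq}) such that $u-u_{\rm f}=o(\ve)$ uniformly for $x\in\mathbb R$ and $0\le t\le\ve^{-2}$.}

\smallskip
\noindent{\it Proof.} Suppose there are. Put $y=\ve(x-V_0t)$ and $s=\ve^2t$. We use the identity
$$
\iint u\,(\varphi_t-J\varphi)\,dx\,dt=\iint u^3J\varphi\,dx\,dt
$$
with $\varphi=\chi(y,s)e^{-i\phi_\pm}$ and $\chi\in C_c^\infty(\mathbb R\times(0,1))$. Taylor expansion of $\varpi$ at $\xi_\pm$ gives, with remainders in $L^1(dy\,ds)$,
$$
e^{i\phi_\pm}J\varphi=i\varpi\chi+O(\ve),\qquad
\ve^{-2}e^{i\phi_\pm}(\varphi_t-J\varphi)=i\alpha_\pm\chi-\delta_\pm\chi_y+\chi_s+\tfrac i2\varpi''\chi_{yy}+O(\ve),
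$$
where $\alpha_\pm=(\om_\pm-\varpi(\xi_\pm))/\ve^2$ and $\delta_\pm=(V_0-\varpi'(\xi_\pm))/\ve$.

In the weak-$*$ topology of $L^\infty(dy\,ds)$ we have
$$
\ve^{-1}ue^{-i\phi_\pm}\to\tfrac12K_\pm\sech y,\qquad\ve^{-3}u^3e^{-i\phi_\pm}\to\tfrac38K_\pm(K_\pm^2+2K_\mp^2)\sech^3y ,
$$
because by the hypotheses all other terms oscillate in $y$ with wavenumbers tending to infinity.

If $(\alpha_\pm,\delta_\pm)$ were unbounded, division by its length would give in the limit a linear relation between $\sech y$ and $(\sech y)'$, which is impossible. So it is bounded, and along a subsequence we obtain
$$
\alpha_\pm\sech y-i\delta_\pm(\sech y)'+\tfrac12\varpi''(\xi_\pm^0)(\sech y)''=\tfrac34\varpi(\xi_\pm^0)(K_\pm^2+2K_\mp^2)\sech^3y .
$$
Since $(\sech y)''=\sech y-2\sech^3y$, this forces $\varpi''(\xi_\pm^0)<0$ for both signs. But $\varpi''=2\xi(\xi^2-3)/(1+\xi^2)^3$. Hence both $\xi_\pm^0$ lie in $(0,\sqrt3)$, and $\varpi''$ is bounded away from zero between $\xi_-$ and $\xi_+$. It follows that
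$$
\xi_+-\xi_-\le{\rm const}\cdot|\varpi'(\xi_+)-\varpi'(\xi_-)|={\rm const}\cdot\ve\,|\delta_+-\delta_-|=O(\ve),
$$
contrary to the hypothesis. \hfill$\square$

\end{document}
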